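\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\p}{{\mathbb P}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\Z}{{\mathbb Z}}
\renewcommand{\O}{{\mathcal O}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\Hm}{\operatorname{H}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title[Vanishing hessian and smooth dual variety]{Hypersurfaces with vanishing hessian and smooth dual variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

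\begin{abstract}
We study the smooth projective varieties $Y$ whose dual is a hypersurface with vanishing hessian. In every dimension we prove that the adjoint divisor of $Y$ is not pseudoeffective and that $Y$ is not a complete intersection. In particular, the dual hypersurface of a non-uniruled manifold has non-zero hessian in every embedding. We classify completely the surfaces with this property and we show that the threefolds are scrolls over surfaces. In higher dimension we find examples of Picard number one.
\end{abstract}

\maketitle

\section*{Introduction}

A hypersurface $X=\{f=0\}\subset\p^N$ has {\it vanishing hessian} if the matrix of second derivatives of $f$ is everywhere singular. Equivalently, the closure $Z_X$ of the image of the polar map is a proper subvariety of $(\p^N)^*$. Cones have this property, and Hesse claimed that there are no other examples. Gordan and Noether showed in \cite{GN} that the claim holds exactly for $N\leq 3$, and they described the counterexamples in $\p^4$. Many further series have been found since, see \cite{CRS, GRS} and the references there. Structure theorems have mostly concerned small $N$ or cubic hypersurfaces, see \cite{Fra, GoRu, FJZ}.

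One can also look at the problem from the dual side. An irreducible $X$ is the dual of $Y=X^*$, so that $f$ is the discriminant of $Y$. Gondim, Russo and Staglian\`o observe in \cite{GRS} that a discriminant is expected, in general, to have non-zero hessian. This non-vanishing is also the hypothesis of Zak's lower bound for the degree of a dual hypersurface, see \cite[Example 6.4]{Tev}. It can fail even for smooth $Y$. The examples in \cite{GRS} include the rational normal scrolls $S(1,b)$ with $b\geq2$, some projective bundles over projective spaces, and the inner projections of quadratic Veronese varieties. In \cite[Remark 4.6]{GRS} the authors ask for the classification of the hypersurfaces with vanishing hessian whose dual is smooth.

Let $Y$ be smooth of dimension $n$, let $L$ be its hyperplane class and suppose that $Y^*$ is a hypersurface with vanishing hessian. We make no assumption on $N$, on the degree or on linear normality, and we prove the following.
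\begin{enumerate}
\item[(i)] For every $n$, the divisor $K_Y+L$ is not pseudoeffective, so that $Y$ is uniruled. Moreover $Y$ is not a complete intersection.
\item[(ii)] If $n=2$, then $Y$ is a scroll with a directrix $\Gamma$ satisfying an explicit inequality $e(\Gamma)>0$. This condition is also sufficient, and $e(\Gamma)$ is the codimension of the polar image.
\item[(iii)] If $n=3$, then $Y$ is a scroll over a smooth surface.
\end{enumerate}
Every smooth surface occurs as the base in (iii). The conclusion that $Y$ is a scroll does not extend to all dimensions: we show that an infinite series of Fano manifolds of Picard number one, starting in dimension nine, have duals with vanishing hessian. The classification is therefore complete only for $n\leq 2$. We do not determine which vector bundles occur in (iii), and for $n\geq4$ we do not know whether $Y$ must be covered by lines.

The starting point is to read the Gordan--Noether identity on $Y$. It says that the general hyperplane section of $Y$ lies in a pencil with only one singular member. Families over $\p^1$ with few singular fibres were studied by Beauville \cite{Bea} and by Viehweg and Zuo \cite{VZ}, and the first statement of (i) rests on a theorem of Pieloch \cite{Pie} in this direction. The mere existence of such pencils does not suffice for (ii) and (iii), as the Veronese surface shows. We use in addition that the pencil is defined over the function field of $\p^N$, where the generic hyperplane section has few algebraic cycles.

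In Section 1 we set up the notation and construct the pencil. Section 2 contains the results valid in every dimension, Theorems \ref{contact} and \ref{adjoint}; the first of them allows arbitrary singularities on $Y$. Surfaces are classified in Section 3, see Theorem \ref{surfaces}, and threefolds are treated in Section 4, see Theorem \ref{threefolds}. The new examples are in Section 5.

\section{Preliminaries and definitions}

We work over $\C$. Let $V$ be a vector space of dimension $N+1$ and let $\p^N$ be its space of lines. Let $f$ be an irreducible form of degree $d\geq2$ on $V$ such that $X=\{f=0\}\subset\p^N$ is not a cone. Then $Y=X^*\subset(\p^N)^*$ is non-degenerate. We put $n=\dim Y$ and $L=\O_Y(1)$, and we regard $V$ as a subspace of $H^0(Y,L)$. The hyperplane section defined by $s\in V$ is denoted by $Y_s$.

By reflexivity, if $s$ is tangent to $Y$ at a smooth point, then $f(s)=0$. If $f(s)=0$ and $\nabla f(s)\neq0$, then $s$ is tangent to $Y$ at the smooth point $y$ if and only if $y=[\nabla f(s)]$. When $Y$ is smooth, $Y_s$ is smooth if and only if $f(s)\neq 0$.

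We say that $Y$ is a {\it scroll} over a smooth variety $S$ if $(Y,L)=(\p(E),\O(1))$ for a vector bundle $E$ on $S$. Here $\p(E)$ parametrizes one-dimensional quotients.

\subsection{The fibres of the polar map}
Let $\Hm_s$ be the hessian of $f$ at $s\in V$, seen as a symmetric bilinear form, and let $R_s$ be its kernel. Let $\widehat Z\subseteq V^*$ be the closure of $\nabla f(V)$, that is the affine cone over $Z_X$. Let $U\subset V$ be the dense open set where $f\neq0$, the rank of $\Hm_s$ is maximal and $\nabla f(s)$ is a smooth point of $\widehat Z$. For $s\in U$ we have
$$\kappa:=\dim R_s=\codim Z_X,$$
and $X$ has vanishing hessian if and only if $\kappa>0$.

For $f(s)\neq0$ we also use the hessian $B_s$ of $\log f$. Euler's formula gives $\Hm_s(s,\cdot)=(d-1)\nabla f(s)$ and $B_s(s,\cdot)=-\nabla f(s)/f(s)$. It follows that the kernel of $B_s$ is again $R_s$.

The next lemma goes back to \cite{GN}, see also \cite[Proposition 4.9]{Zak}.

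\begin{lemma}\label{GNlemma}
For $s\in U$, $\psi\in R_s$ and $t\in\C$,
\begin{equation}\label{GNid}
f(s+t\psi)=f(s),\qquad \nabla f(s+t\psi)=\nabla f(s).
\end{equation}
\end{lemma}
\begin{proof}
The image of $\Hm_s$ is the tangent space to $\widehat Z$ at $\nabla f(s)$, so its annihilator $R_s$ depends only on $\nabla f(s)$. The fibre of $\nabla f|_U$ through $s$ is thus a manifold with constant tangent space $R_s$, and near $s$ it coincides with $s+R_s$. This gives the second identity. The first follows because $(d-1)\nabla f(s)\cdot\psi=\Hm_s(s,\psi)=0$.
\end{proof}

When $\kappa>0$ we fix a non-zero polynomial map $s\mapsto\psi(s)$, with coprime components, such that $\psi(s)\in R_s$ for all $s$. By continuity, \eqref{GNid} holds with $\psi=\psi(s)$ for {\it every} $s\in V$.

We shall also need the vector bundle $I=\{(s,\psi)\in U\times V:\psi\in R_s\}$ and the closure $W\subset V$ of its second projection.

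\begin{lemma}\label{incidence}
Let $(s,\psi)\in I$ be general, let $T=T_\psi W\subseteq V$ and let $\Phi$ be the component through $s$ of $\{s'\in U:\psi\in R_{s'}\}$. Then:
\begin{enumerate}
\item[(i)] $\dim\Phi+\dim T=\dim V+\kappa$;
\item[(ii)] $\nabla f(s')$ vanishes on $T$ for every $s'\in\Phi$;
\item[(iii)] the orthogonal of $T$ with respect to $B_s$ is contained in $T_s\Phi$.
\end{enumerate}
\end{lemma}
\begin{proof}
The map $I\to W$ is smooth near $(s,\psi)$, whence (i). Differentiating the identity $\nabla f(s')\cdot\psi'=0$ on $I$ gives (ii).

The tangent space to $I$ at $(s,\psi)$ consists of the pairs $(v,v')$ with
$$\Hm_s(v',w)=-\partial_\psi\partial_v\partial_wf(s)\quad\text{for all }w\in V.$$
It maps onto $V$ and onto $T$. Any two of its elements $(v,v')$, $(w,w')$ satisfy $\Hm_s(v',w)=\Hm_s(w',v)$. Suppose $B_s(v,T)=0$. Then $\Hm_s(v,T)=0$ by (ii), hence $v'\in R_s$. So $(v,0)$ is tangent to $I$, which proves (iii).
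\end{proof}

\subsection{Pencils with only one singular member}\label{pencil}
Suppose that $Y$ is smooth, $n\geq2$ and $\kappa>0$. Let either $k=\C$ and $s\in V$ be general, or $k=\C(V)$ and $s\in V\otimes k$ be the generic point. Put $\psi=\psi(s)$. By \eqref{GNid}, the vectors $s$ and $\psi$ are independent and $Y_{s+t\psi}$ is smooth for all $t\in\bar k$. Hence
$$\cY=\{s+t\psi=0\}\subset Y\times\A^1_k$$
is smooth and projective over $\A^1_k$, with geometrically connected fibres. The projection $\cY\to Y_k$ is birational, since $t=-s/\psi$.

For $k=\C(V)$ we call $Y_s$ the {\it generic hyperplane section}. The following remark is standard.

\begin{lemma}\label{generic}
Every class in the Chow ring of the generic hyperplane section is the restriction of a class on $Y$.
\end{lemma}
\begin{proof}
The variety $\{(s,y)\in V\times Y:s(y)=0\}$ is a vector bundle over $Y$, and its Chow ring surjects onto that of its generic fibre over $V$.
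\end{proof}

As a first application we exclude quadratic Veronese varieties and their isomorphic projections. The parity argument is in the spirit of the Amer--Brumer theorem \cite{Bru}.

\begin{lemma}\label{veronese}
If $n\geq2$ and $(Y,L)\simeq(\p^n,\O(2))$, then $\kappa=0$.
\end{lemma}
\begin{proof}
Suppose $\kappa>0$ and view $s$ and $\psi$ as symmetric matrices over $k=\C(V)$. The polynomial $\det(s+t\psi)$ has no root in $\bar k$. So $s^{-1}\psi$ is a non-zero nilpotent operator, self-adjoint for $s$. The image of its last non-zero power is isotropic for $s$, so the quadric $Y_s$ has a $k$-point. By Lemma \ref{generic}, however, every zero-cycle on $Y_s$ has even degree.
\end{proof}

\section{Duals of hypersurfaces with vanishing hessian in arbitrary dimension}

\subsection{Contact loci of hyperplanes}
In this subsection $Y$ may be singular. We degenerate the pencil to one whose members are all tangent to $Y$ at a point. We then study the relative polar curves, in the sense of L\^e and Teissier, along this degeneration.

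\begin{theorem}\label{contact}
Let $X\subset\p^N$ be an irreducible hypersurface with vanishing hessian, not a cone. Then through a general point of $Y=X^*$ there passes a curve along which some hyperplane is tangent to $Y$. In particular $n\geq 2$.
\end{theorem}
\begin{proof}
Let $s_0$ be a general zero of $f$. Then $\psi(s_0)\neq0$ and $y=[\nabla f(s_0)]$ is a general point of $Y$. Choose $e\in V$ with $e(y)\neq0$ and put $s_c=s_0+ce$ and $\psi_c=\psi(s_c)$. For small $c\neq0$ we have $f(s_c)\neq0$. By \eqref{GNid}, for all $t\in\C$:
\begin{enumerate}
\item[(a)] $s_0+t\psi_0$ is tangent to $Y$ at $y$ and at no other smooth point;
\item[(b)] for small $c\neq0$, $s_c+t\psi_c$ is not tangent to $Y$ at any smooth point.
\end{enumerate}
By (a), $y$ is a singular point of $Y_{\psi_0}$. We suppose that it is an isolated singular point and derive a contradiction.

On the germ of $Y\times\C$ at $(y,0)$, with points $(z,c)$, consider the functions
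$$F=s_c/e=s_0/e+c,\qquad G=\psi_c/e.$$
Let $dF$ and $dG$ be their differentials in the variable $z$. Then $dF$ vanishes exactly on $\{y\}\times\C$. The locus $dF\wedge dG=0$ is determinantal, so its components have dimension at least $2$. Let $\cP$ be the normalization of a component containing $\{y\}\times\C$. It is an irreducible normal germ. On it we have $dG=\lambda\,dF$, with $\lambda$ meromorphic, and holomorphic where $z\neq y$. Put $g=\lambda F-G$.

If $g=0$ at a point with $z\neq y$, then the $1$-jet of $\psi_c-\lambda s_c$ vanishes at $z$. By (a) and (b) we get
\begin{equation}\label{gzero}
z\neq y\text{ and }g=0\quad\Longrightarrow\quad \lambda=0,\ G=0,\ dG=0.
\end{equation}
By our assumption, for each small $c$ there are only finitely many such points.

The map $(F,c):\cP\to\C^2$ is finite. Indeed, along a curve in $F=c=0$ the function $G$ would be constant, hence zero, and then $g$ would vanish along this curve. So $\cP$ is a surface. On each branch of each curve $c=\mathrm{const}$, the function $F$ is not constant and $g$ is not identically zero. Nor is $G$ identically zero there, since this would give $\lambda=0$ and $g=0$.

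We claim that the meromorphic function $h=G/g$ is holomorphic on $\cP$. By the above it has no pole along a component of $c=0$. Let $\theta$ be a general point of any other curve in $\cP$, and restrict all functions to the smooth curve $c=c(\theta)\neq0$ through $\theta$. With primes denoting derivatives along this curve,
$$\lambda=\frac{G'}{F'},\qquad h=\frac{F'/F}{G'/G-F'/F}.$$
Let $\alpha=\ord_\theta F$ and $\beta=\ord_\theta G$. Note that $\alpha=0$ if $z(\theta)=y$, because then $F(\theta)=c$. There are four cases.
\begin{itemize}
\item If $\alpha\neq\beta$, then $h(\theta)=\alpha/(\beta-\alpha)$.
\item If $\alpha=\beta>0$, then $z(\theta)\neq y$, $g(\theta)=0$ and $\lambda(\theta)\neq0$. This is excluded by \eqref{gzero}.
\item If $\alpha=\beta=0$ and $z(\theta)\neq y$, then $g(\theta)\neq0$ by \eqref{gzero}, so $h(\theta)$ is finite.
\item If $\alpha=\beta=0$ and $z(\theta)=y$, then $dG\neq0$ at $\theta$, since otherwise a member of the pencil would violate (b). As $dF=0$ at $\theta$, the function $\lambda$ has a pole and $h(\theta)=0$.
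\end{itemize}
Thus $h$ has no pole in codimension one, and the claim follows by normality.

The same list shows that $h=0$ on a curve of $\cP$ lying over $\{y\}\times\C$. It also shows that $h$ is a non-zero constant $\alpha/(\beta-\alpha)$ on each component of $F=0$. All these curves pass through the base point of $\cP$, a contradiction.
\end{proof}

\begin{cor}\label{ci}
The dual of a smooth non-degenerate complete intersection, or of an isomorphic projection of one, has non-zero hessian.
\end{cor}
\begin{proof}
The twisted normal bundle $\bigoplus\O_Y(d_i-1)$ of the complete intersection is ample. So the conormal variety maps finitely onto the dual. Hence the dual is a hypersurface and every hyperplane section has isolated singularities. Both properties pass to isomorphic projections, and Theorem \ref{contact} applies.
\end{proof}

\subsection{The adjoint divisor}
We use the following result of Pieloch \cite[Theorem 1.1]{Pie}: {\it if a smooth complex projective variety has a morphism onto $\p^1$ which is smooth over $\p^1\setminus\{\infty\}$, then it is uniruled}. Applied to $\cY$, it shows that $Y$ is uniruled. Applied to a suitable base change, it gives more.

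\begin{theorem}\label{adjoint}
Let $Y$ be a smooth non-degenerate variety whose dual is a hypersurface with vanishing hessian. Then $K_Y+L$ is not pseudoeffective.
\end{theorem}
\begin{proof}
We have $n\geq2$ by Theorem \ref{contact}. Take $k=\C$ in Subsection \ref{pencil}. Compactify $\cY$ to a smooth projective variety $\Sigma$ with a birational morphism $\mu:\Sigma\to Y$ and a morphism $\Sigma\to\p^1$ which over $\A^1$ is $\cY$. The fibre $\Sigma_0$ is the strict transform of the smooth divisor $Y_s$. The pair $(Y,Y_s)$ is canonical, so
$$K_\Sigma+\Sigma_0-\mu^*(K_Y+Y_s)\geq0 .$$
Suppose that $K_Y+L$ is pseudoeffective. Then so is $K_\Sigma+\Sigma_0$.

By semistable reduction \cite{KKMS}, after a base change $t=\tau^m$ and a modification over $\infty$ we obtain a smooth projective $\Sigma'\to\p^1$ whose fibre $\Sigma'_\infty$ is reduced with simple normal crossings. The other fibres are smooth. The generically finite morphism $\nu:\Sigma'\to\Sigma$ satisfies $\nu^*\Sigma_0=m\Sigma'_0$ and $K_{\Sigma'}\geq\nu^*K_\Sigma+(m-1)\Sigma'_0$. Hence
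$$K_{\Sigma'}+\Sigma'_0\geq\nu^*(K_\Sigma+\Sigma_0)$$
is pseudoeffective.

Let $\Sigma''\to\Sigma'$ be the double cover obtained by extracting a square root of $\tau$. It is branched along $\Sigma'_0+\Sigma'_\infty\sim2\Sigma'_0$, so $K_{\Sigma''}$ is the pull-back of $K_{\Sigma'}+\Sigma'_0$. Its singularities lie over $\infty$ and have local equations $w^2=x_1\cdots x_r$. They are toric and Gorenstein, hence canonical. A resolution of $\Sigma''$ therefore has pseudoeffective canonical divisor and is not uniruled. But it can be chosen smooth over $\p^1\setminus\{\infty\}$, contradicting Pieloch's theorem.
\end{proof}

\section{Smooth surfaces whose dual has vanishing hessian}

\subsection{The hessian of the dual of a scroll}
Let $Y=\p(E)$ be a surface scroll over a smooth curve $C$, so that $V\subseteq H^0(C,E)$. The curve $Y_s$ is singular exactly when it contains a ruling, that is when $s$ has a zero on $C$. The smooth variety $\{(s,b)\in V\times C:s(b)=0\}$ maps birationally onto $\{f=0\}$.

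A {\it directrix} $\Gamma\subset Y$ is the image of a section of $Y\to C$. It corresponds to an exact sequence
$$0\to M\to E\to A\to0$$
with $M$ and $A$ line bundles. Write $\bar v\in H^0(A)$ for the image of $v\in V$, and put
$$V_A=\{\bar v:v\in V\},\quad V_M=V\cap H^0(M),\quad p=\dim V_A,\quad q=\dim V_M.$$
The system $V_A$ embeds $C$ as $\Gamma\subset\langle\Gamma\rangle=\p^{p-1}$, with degree $a=\deg A>0$. If $\bar s\neq0$, let $D_s=\sum\mu_b\,b$ be the divisor of $\bar s$ and let
$$V_0(s)=V_M\cap H^0(M(-D_s)).$$
For general $s$ this is the space of linear forms vanishing on $\Gamma$ and on the $a$ rulings through a general hyperplane section of $\Gamma$. We define
\begin{equation}\label{excess}
e(\Gamma)=\dim V_0(s)-\dim\langle\Gamma\rangle\qquad(s\text{ general}).
\end{equation}

\begin{lemma}\label{residue}
Suppose that $f(s)\neq0$ and $\bar s\neq0$.
\begin{enumerate}
\item[(i)] For $v\in V_M$ we have
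$$f(s+v)=f(s)\prod_{b\in D_s}\Big(1+\frac{v(b)}{s(b)}\Big)^{\mu_b},$$
where the quotient is taken in the line $M_b$.
\item[(ii)] Let $\psi\in V_M$ vanish at every point of $D_s$. Near $D_s$ choose a splitting of $E$, let $s_M$ be the component of $s$ in $M$ and put $\varphi=\psi/s_M$. Then
$$B_s(\psi,v)=-\sum_{b\in D_s}\Res_b\frac{\bar v}{\bar s}\,d\varphi\qquad\text{for all }v\in V.$$
If moreover $s\in U$ and $\psi\in R_s$, then
\begin{equation}\label{allpowers}
\sum_{b\in D_s}\Res_b\frac{\bar v}{\bar s}\,d(\varphi^j)=0\qquad\text{for all }\bar v\in V_A,\ j\geq1.
\end{equation}
\item[(iii)] For general $s$, the kernel of the restriction of $B_s$ to $V_M$ is $V_0(s)$.
\end{enumerate}
\end{lemma}
\begin{proof}
By the projection formula, the divisor of $t\mapsto f(s+tv)$ is the push-forward of the zero scheme of $s+tv$ on $\A^1\times C$. This scheme has local equations $\bar s=s_M+tv=0$, which gives (i).

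Fix $t$. For $s'$ near $s$, part (i) gives
$$\log\frac{f(s'+t\psi)}{f(s')}=\frac1{2\pi i}\oint\log\Big(1+\frac{t\psi}{s'_M}\Big)\,\frac{d\bar s'}{\bar s'},$$
the integral being taken over small circles around the points of $D_s$, in local trivializations of $A$. Differentiate at $s'=s$ in the direction $v$. The derivative of the logarithm in the integrand vanishes at the points of $D_s$, so it contributes nothing. The derivative of $d\bar s'/\bar s'$ is $d(\bar v/\bar s)$. Integrating by parts we get
$$\partial_v\log f(s+t\psi)-\partial_v\log f(s)=-\sum_{b\in D_s}\Res_b\frac{\bar v}{\bar s}\,d\log(1+t\varphi).$$
Expanding in $t$ and using Lemma \ref{GNlemma} we obtain (ii).

By (i), on $s+V_M$ the function $f$ is a product of affine functions $\ell_b$, and the hessian of its logarithm is $-\sum(d\ell_b/\ell_b)^2$. For general $s$ the divisor $D_s$ is reduced, and the common kernel of the $d\ell_b$ is $V_0(s)$. Choose among the $\ell_b$ affine coordinates $x_1,\dots,x_r$ on the quotient of $s+V_M$ by $V_0(s)$. Replace $x_i$ by $\varepsilon^ix_i$ and let $\varepsilon\to0$. After rescaling, each $\ell_b$ tends to a non-zero constant or to a multiple of some $x_i$. The form thus tends to $-\sum n_i(dx_i/x_i)^2$ with all $n_i\geq1$, which is non-degenerate. This proves (iii).
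\end{proof}

\subsection{The kernel of the hessian determines a directrix}
A non-zero $\psi\in R_s$ generates a line subbundle of $E$. The main step of the classification is that this subbundle does not depend on $(s,\psi)$.

\begin{prop}\label{constant}
Let $Y$ be a surface scroll with $\kappa>0$. Then there is a directrix $\Gamma$ such that $R_s\subseteq V_M$ for all $s\in U$, and $e(\Gamma)\geq\kappa$.
\end{prop}
\begin{proof}
Let $(s,\psi)\in I$ be general, let $T$ and $\Phi$ be as in Lemma \ref{incidence} and let $M\subset E$ be the line subbundle containing $\psi$. We have $\bar s\neq0$. Otherwise $s$ would trivialize $M$ and $\psi$ would be a multiple of $s$. By \eqref{GNid} and Lemma \ref{residue}(i), $\psi$ vanishes at every point of $D_s$.

The same holds for each $s'\in\Phi$. Only finitely many effective divisors of degree $a$ are supported in the zeros of $\psi$, so $D_{s'}=D_s$. With Lemma \ref{incidence}(i) this gives
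\begin{equation}\label{Phi}
\Phi\subseteq\C s+V_M,\qquad\dim T\geq p+\kappa-1.
\end{equation}

As $(s,\psi)$ varies, the directrix defined by $M$ describes an irreducible subvariety $\cM$ of the Hilbert scheme of $Y$. We may assume that $\cM$ is smooth and that $q$ is constant on it. Let $u=\dim\cM$ and let $\Lambda\subseteq H^0(A\otimes M^{-1})$ be the tangent space to $\cM$ at $M$. We suppose $u>0$ and derive a contradiction.

The variety $W$ lies in the closure of the union of the spaces $V_M$, so $\dim T\leq u+q$. These spaces form a vector bundle on $\cM$. Extend $v\in V_M$ to a local section of it. The derivative of this section along $\eta\in\Lambda$ is an element of $V$ with image $\eta v$ in $H^0(A)$. Thus $\Lambda\cdot V_M\subseteq V_A$, and addition of divisors is a finite morphism
\begin{equation}\label{mult}
|\Lambda|\times|V_M|\longrightarrow|V_A|.
\end{equation}
Together with \eqref{Phi} we get $u+q-1\leq p\leq u+q$.

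\medskip
{\it The case $p=u+q$.} Here $\dim T=u+q$ and $\kappa=1$. So $W$ is the closure of the union of the $V_M$. In particular $V_M\subseteq T$ and $\psi$ is general in $V_M$. Also $\Phi$ is dense in $\C s+V_M$. By Lemma \ref{incidence}(ii), $f$ is constant on $s+V_M$. By Lemma \ref{residue}(i), every point of $D_s$ is then a base point of $V_M$.

By \eqref{mult}, the span of $\Lambda\cdot V_M$ has codimension at most one in the very ample system $V_A$. So the base divisor of $V_M$ has degree at most one. Hence $D_s=a\,b$ for a single point $b$, and $\psi$ has a simple zero at $b$. Now \eqref{allpowers} with $j=a$ says that $b$ is a base point of $V_A$, which is absurd.

\medskip
{\it The case $p=u+q-1$.} Here \eqref{mult} is surjective, so $\Lambda$ and $V_M$ have no base points. Put $m=\deg M$. Then $1\leq m\leq a$, because $\psi$ has a zero and $\Lambda\neq0$.

Suppose first that $u\geq2$, so that $m<a$. A general hyperplane section of $\Gamma$ is the sum of a divisor of $|V_M|$ and a divisor of $|\Lambda|$. The monodromy group of the hyperplane sections is the full symmetric group \cite[Chapter III, \S1]{ACGH}. So {\it any} $m$ of its $a$ points form a divisor of $|V_M|$, and the remaining ones form a divisor of $|\Lambda|$. It follows that two distinct points of $C$ are linearly equivalent, so $C=\p^1$. It also follows that $V_M$ and $\Lambda$ are complete, and hence so is $V_A$. Thus $V_A$ surjects onto $H^0(A|_{D_s})$. Since $m\leq a$, there is $b\in D_s$ with $\ord_b\psi\leq\mu_b$, and $d\varphi/\bar s$ has a pole at $b$. So the sum in \eqref{allpowers} with $j=1$ is a non-zero linear form on $H^0(A|_{D_s})$, a contradiction.

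Suppose now that $u=1$. A generator of $\Lambda$ has no zeros. We use it to identify $M$ with $A$, and then $V_M=V_A$. Another member $M'$ of $\cM$ has the same degree as $M$, so it maps isomorphically onto $A$. Then $V_{M'}$ maps isomorphically onto $V_A$. Hence $E=M\oplus M'$ and $V=V_M\oplus V_{M'}$, and for this splitting $s_M\in V_M=V_A$.

The sections $s$ associated with a given $M$ form a set of codimension at most one in $V$. So $D_s$ is either reduced or is cut by a general tangent hyperplane of $\Gamma$. In the latter case it has one double point and is reduced elsewhere. If $\psi$ had a simple zero at that double point, the sum \eqref{allpowers} with $j=1$ and $\bar v=\psi$ would have exactly one non-zero term. So in both cases $\psi$ vanishes on $D_s$, that is $\psi=c\,\bar s$ with $c\in\C^*$. Taking $j=1$ and $\bar v=s_M$ in \eqref{allpowers} we get
$$0=c\sum_{b\in D_s}\Res_b\frac{d\varphi}{\varphi}=c\,a,$$
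again a contradiction.

\medskip
Therefore $u=0$. So $M$ is constant, $W\subseteq V_M$ and $T\subseteq V_M$. Let $V_M^\perp$ be the orthogonal of $V_M$ for $B_s$. Since $R_s\subseteq V_M$, it has dimension $p+\kappa$. By Lemma \ref{incidence}(iii) and \eqref{Phi} it is contained in $\C s+V_M$. Lemma \ref{residue}(iii) now gives
$$\dim V_0(s)=\dim(V_M^\perp\cap V_M)\geq p+\kappa-1,$$
that is $e(\Gamma)\geq\kappa$.
\end{proof}

\subsection{The classification}

\begin{theorem}\label{surfaces}
Let $Y\subset(\p^N)^*$, $N\geq3$, be a smooth non-degenerate surface and let $X=Y^*$. The following are equivalent:
\begin{enumerate}
\item[(i)] $X$ has vanishing hessian;
\item[(ii)] $Y$ is a scroll over a curve and has a directrix $\Gamma$ with $e(\Gamma)>0$, where $e(\Gamma)$ is defined in \eqref{excess}.
\end{enumerate}
In this case $\Gamma$ is unique and $\codim Z_X=e(\Gamma)$.
\end{theorem}
\begin{proof}
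The dual of a smooth non-linear surface is a hypersurface \cite{Ein}. Let $Y$ be a scroll, let $\Gamma$ be any directrix and let $s$ be general. By Lemma \ref{residue}(ii), $\psi\mapsto B_s(\psi,\cdot)$ maps $V_0(s)$ to $(V_A/\C\bar s)^*$, which has dimension $p-1$. Hence
\begin{equation}\label{lower}
\kappa\geq\dim(R_s\cap V_0(s))\geq e(\Gamma),
\end{equation}
and (ii) implies (i).

Assume (i). By Theorem \ref{adjoint}, $K_Y+L$ is not nef. By adjunction theory \cite[Section 7.2]{BS}, either $(Y,L)\simeq(\p^2,\O(2))$ or $Y$ is a scroll. Lemma \ref{veronese} excludes the first case. Proposition \ref{constant} and \eqref{lower} give a directrix with $e(\Gamma)=\kappa$ and $R_s\subseteq V_M$. If $\Gamma'$ is a directrix with $e(\Gamma')>0$, then $R_s\cap V_{M'}\neq0$ by \eqref{lower}, so $M'=M$.
\end{proof}

Duals of rational normal scrolls and of their projections were studied in \cite{CRS}. The dual of $S(a,b)$ is defined by the resultant, and the vanishing of its hessian for $a=1<b$ is in \cite[Theorem 3.1]{GRS}. Theorem \ref{surfaces} gives the corank in all cases.

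\begin{cor}
Let $1\leq a\leq b$. The hessian matrix of the resultant of two binary forms of degrees $a$ and $b$ has corank $\max(0,b-2a+1)$.
\end{cor}
\begin{proof}
Here $V_0(s)\simeq H^0(M\otimes A^{-1})$. This is non-zero only if $\deg M\geq\deg A$, which forces $A=\O(a)$ and $M=\O(b)$. Then $e(\Gamma)=(b-a+1)-a$.
\end{proof}

\section{Smooth threefolds whose dual has vanishing hessian are scrolls}

\subsection{Reduction by adjunction theory}
Let $Y$ be a smooth threefold with $L$ very ample and $K_Y+L$ not pseudoeffective. By \cite{Ion}, \cite[Sections 7.2 and 7.3]{BS} and \cite[\S11]{Fuj}, one of the following holds:
\begin{enumerate}
\item[(a)] $(Y,L)$ is $(\p^3,\O(1))$, a quadric $(Q,\O(1))$, or a scroll over a curve;
\item[(b)] $Y$ is a scroll over a smooth surface;
\item[(c)] $Y$ is a del Pezzo threefold, that is $K_Y=-2L$;
\item[(d)] $Y$ is a quadric fibration over a smooth curve $C$, and $K_Y+2L$ is the pull-back of an ample divisor on $C$;
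\item[(e)] $(Y,L)$ has a reduction $(Y',L')$ equal to $(\p^3,\O(3))$ or $(Q,\O(2))$;
\item[(f)] $(Y,L)$ has a reduction $(Y',L')$ which is a $\p^2$-bundle over a smooth curve $C$, with $L'$ of degree $2$ on the fibres.
\end{enumerate}
Having a reduction means that $Y$ is the blow-up of $Y'$ at a finite, possibly empty, set of points, that $L'$ is ample, and that $L$ is the pull-back of $L'$ minus the sum of the exceptional planes. In case (d) we put $Y'=Y$.

For the rest of this section we assume that $Y^*$ is a hypersurface with vanishing hessian. We use the pencil of Subsection \ref{pencil} over $k=\C(V)$. In cases (d), (e) and (f) it defines a family $\cY'\subset Y'\times\A^1_k$, birational to $Y'_k$, with fibres $Y'_t$. These fibres are smooth. Indeed, if $Y'_t$ were singular at a blown-up point, then the irreducible ample divisor $Y_{s+t\psi}$ would contain the exceptional plane.

\subsection{Hyperplane sections fibred in conics}

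\begin{lemma}\label{conics}
In cases {\rm (d)} and {\rm (f)}, $Y$ is a scroll over a smooth surface.
\end{lemma}
\begin{proof}
Suppose that it is not. Each $Y'_t$ is a conic bundle over $C$ with smooth total space, so its discriminant is a reduced divisor on $C$. Call its degree $m$. The equation of the discriminant is a polynomial in $t$ of degree at most $r$, where $r=2$ in case (d) and $r=3$ in case (f). We first check two facts:
\begin{enumerate}
\item[(1)] every divisor on $Y$ has even degree on the conics;
\item[(2)] if $C=\p^1$, then $m\geq r+2$.
\end{enumerate}

In case (f), fact (1) is clear. If $C=\p^1$, write $Y'=\p(\bigoplus_{i=1}^3\O(a_i))$ and $L'=2\xi+\mu\phi$, with $\xi$ the tautological class and $\phi$ a fibre. The integers $b_i=2a_i+\mu$ are positive and have the same parity, and $m=b_1+b_2+b_3$. So $m\geq5$ unless $(Y',L')=(\p^2\times\p^1,\O(2,1))$. This last variety has a line through every point. Since $L$ is ample, no point is blown up, and $Y$ is a scroll, contrary to our assumption.

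In case (d), the smoothness of $Y$ forces the singular fibres to be cones over smooth conics, and the local monodromy around them exchanges the two rulings. If the global monodromy preserved the rulings, all fibres would be smooth and either ruling would make $Y$ a scroll over a ruled surface. So the rulings are exchanged. Every divisor then has type $(j,j)$ on a smooth fibre, which gives (1). If $C=\p^1$, embed $Y$ in $\p(E)$, where $E$ is the direct image of $L$, of rank $4$ and degree $\epsilon$. Write the class of $Y$ as $2\xi-\mu\phi$. Then $K_Y+2L=(\epsilon-\mu-2)\phi$, so $\epsilon-\mu\geq3$. The number of singular fibres is $2\epsilon-4\mu$, and it is positive because the monodromy is not trivial. The discriminant of $Y_s$ is the adjugate quadratic form evaluated at $s$, so
$$m=2\epsilon-3\mu=(\epsilon-\mu)+(\epsilon-2\mu)\geq4.$$

Now the discriminants of the $Y'_t$ form a curve in $C\times\A^1_{\bar k}$ which is finite and \'etale of degree $m$ over $\A^1_{\bar k}$. It is therefore the disjoint union of the graphs of $m$ morphisms $\A^1\to C$. At most $r$ of them are non-constant. If $C$ has positive genus, they are all constant. If $C=\p^1$, at least two are constant by (2). The others then omit two values, so they are constant too.

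Thus the generic fibre of $\cY'\to C_k$ is a smooth family of conics over $\A^1_{k(C)}$. Since $\Br(\A^1_{k(C)})=\Br(k(C))$, all its conics over $k(C)$ have the same Brauer class. The total space of this family is birational to the generic fibre of $Y'_k\to C_k$. That surface is defined over $\C(C)$, and it is rational by Tsen's theorem. So some conic of the family has a rational point, and hence so has the conic at $t=0$. This gives a curve on the generic hyperplane section of $Y$ which has degree one over $C_k$. By Lemma \ref{generic}, this contradicts (1).
\end{proof}

\subsection{Hyperplane sections which are del Pezzo surfaces}

\begin{lemma}\label{cubics}
Case {\rm (e)} does not occur.
\end{lemma}
\begin{proof}
The $Y'_t$ are del Pezzo surfaces of degree $3$ or $4$. Over $\bar k$ their lines form a finite \'etale cover of $\A^1$, which is trivial. Contracting six or five disjoint lines we get a $\p^2$-bundle over $\A^1$ with six or five sections, no three of them collinear in any fibre. Take four of the sections as the standard frame. The affine coordinates of the others are then units of $\bar k[t]$, hence constants. So $\cY'_{\bar k}\simeq Y'_0\times\A^1_{\bar k}$. As $Y'_0$ has finitely many automorphisms, only one such isomorphism is the identity at $t=0$, and it descends to $k$. Since $Y'$ is rational, $Y'_0$ is stably rational over $k$.

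It follows that $P=\Pic(Y'_{0,\bar k})$ is a stably permutation Galois module. In particular $H^1(G,P)=0$ for every subgroup $G$ of the image of the Galois group, see \cite[Appendix 2.A]{CTS}. This obstruction goes back to Manin.

The image of the Galois group is the monodromy group of the smooth hyperplane sections of $Y$. By Lefschetz theory \cite[Chapters 2 and 3]{Voi} it contains the reflections in the vanishing cycles, and these cycles generate the kernel of $H_2(Y_s,\Z)\to H_2(Y,\Z)$. This kernel is the orthogonal of the canonical class in $P$, that is the root lattice $E_6$ or $D_5$. Roots which generate a simply laced root lattice also generate its Weyl group. So the monodromy contains the product $\iota$ of the reflections in four mutually orthogonal roots.

The rank of $P$ is $7$ or $6$, so $\iota$ has trace $-1$ or $-2$. A lattice with an involution is a direct sum of trivial, regular and sign representations. A negative trace requires a sign summand. Hence $H^1(\langle\iota\rangle,P)\neq0$, a contradiction.
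\end{proof}

\begin{lemma}\label{quintic}
$Y$ is not the del Pezzo threefold of degree $5$.
\end{lemma}
\begin{proof}
Suppose that it is. The lines of $Y$ are parametrized by $\p^2$, and three of them pass through a general point \cite{FN}. Let $\mathcal E$ be the rank two bundle on $\p^2$ with fibre $H^0(\ell,L|_\ell)$ at the line $\ell$. A smooth hyperplane section contains ten lines, so $c_2(\mathcal E)=10$. From $c_1^2-c_2=3\cdot5$ we get $c_1(\mathcal E)=5$.

Over $\bar k$ the lines of the surfaces $Y_{s+t\psi}$ give ten morphisms $\A^1\to\p^2$ with disjoint graphs. The Galois group permutes them transitively, because $\{(s,\ell):\ell\subset Y_s\}$ is irreducible. So either all of them are constant or none is. In the first case the base curve $s=\psi=0$, of degree $5$, would contain ten lines.

In the second case the ten images are distinct curves, since a line outside the base curve lies in at most one member of the pencil. They lie in the zero locus of $s\wedge\psi\in H^0(\det\mathcal E)$. This section vanishes exactly on the lines contained in some $Y_{s+t\psi}$ or in $Y_\psi$, so it is not zero. We obtain a plane quintic with ten components, which is absurd.
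\end{proof}

\begin{theorem}\label{threefolds}
Let $Y$ be a smooth non-degenerate threefold whose dual is a hypersurface with vanishing hessian. Then $Y$ is a scroll over a smooth surface.
\end{theorem}
\begin{proof}
By Theorem \ref{adjoint} we are in one of the cases (a)--(f). In case (a) the dual is either a smooth quadric or not a hypersurface. Cases (d), (e) and (f) are settled by Lemmas \ref{conics} and \ref{cubics}.

In case (c) the degree is between $3$ and $8$, see \cite[\S8]{Fuj}. Degrees $3$ and $4$ are complete intersections and are excluded by Corollary \ref{ci}. Degree $5$ is excluded by Lemma \ref{quintic}, and degree $8$ by Lemma \ref{veronese}. The remaining threefolds are $\p^1\times\p^1\times\p^1$, $\p(T_{\p^2})$ and $\p(\O_{\p^2}(1)\oplus\O_{\p^2}(2))$, which are scrolls over surfaces.
\end{proof}

\section{New smooth varieties whose dual has vanishing hessian}

In both constructions below a unipotent group acts linearly and preserves $Y$. It has no non-trivial characters, so it fixes $f$. Differentiating the action then gives an equation of the polar image.

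\subsection{Scrolls over an arbitrary base}
For $(S,A)=(\p^{n-1},\O(1))$ the next result recovers the inner projections of Veronese varieties of \cite[Corollary 4.5]{GRS}.

\begin{prop}
Let $S$ be a smooth projective variety of dimension $n-1\geq1$ and let $A$ be very ample on $S$. The dual of the linearly normal scroll $Y=\p(A\oplus A^2)$ is a hypersurface with vanishing hessian.
\end{prop}
\begin{proof}
Here $V=H^0(A)\oplus H^0(A^2)$. In local coordinates $(z,x)$ on $Y$, the element $(\sigma,g)\in V$ is the function $\sigma(z)+xg(z)$. Choose $\sigma$ and the coordinates so that $\sigma=z_1$. Since $A^2$ generates $2$-jets, we can choose $g=-z_1+\sum_{i\geq2}z_i^2$ up to higher order terms. This hyperplane section has an ordinary double point at $(0,1)$, so $Y^*$ is a hypersurface.

For $w\in H^0(A)$, the map $(\sigma,g)\mapsto(\sigma,g+\sigma w)$ comes from an automorphism of $A\oplus A^2$, so it fixes $f$. Hence $\gamma=\partial f/\partial g\in H^0(A^2)^*$ satisfies $\gamma(\sigma w)=0$ for all $w$. The bilinear form $\gamma(ww')$ on $H^0(A)$ is therefore degenerate at every point of the polar image. It is non-degenerate when $\gamma$ is a sum of evaluations at $h^0(A)$ general points. So the polar map is not dominant.
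\end{proof}

\subsection{Fano manifolds of Picard number one}
Let $m\geq3$ and let $\mathbb S$ be the spin representation of $\operatorname{Spin}(2m+1)$. For an isotropic subspace $J\subset\C^{2m+1}$ of dimension $m-1$, let $\mathbb S_J\subset\mathbb S$ be the two-dimensional space of spinors annihilated by $J$. Let $Y_m$ be the projective variety whose affine cone is
$$\bigcup_J\ \big(\Lambda^{m-1}J\oplus\mathbb S_J\big)\ \subset\ V^*=\Lambda^{m-1}\C^{2m+1}\oplus\mathbb S .$$
This is the closure of the orbit of the sum of two highest weight vectors, that is Pasquier's horospherical variety of type $(B_m,\omega_{m-1},\omega_m)$. It is a smooth Fano variety of Picard number one, of dimension $n=m(m+3)/2$ and of index $m+2$, see \cite{Pas} and \cite[Section 1]{GPPS}. The first member of the series is a ninefold in $\p^{28}$.

\begin{prop}\label{fano}
For every $m\geq3$, the dual of $Y_m$ is a hypersurface with vanishing hessian.
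\end{prop}
\begin{proof}
If the dual had codimension $\delta+1\geq2$, then by \cite{Ein} the variety $Y_m$ would contain lines of anticanonical degree $(n+\delta+2)/2$. This would give $m+2\geq(n+3)/2$, which is false for $m\geq3$. So the dual is a hypersurface $\{f=0\}$.

For $w\in\mathbb S$ consider the map $(\alpha,\zeta)\mapsto(\alpha,\zeta+\alpha\cdot w)$ of $V^*$, where the dot is Clifford multiplication. It preserves $Y_m$, since $\alpha\cdot w\in\mathbb S_J$ for $\alpha\in\Lambda^{m-1}J$. Its transpose therefore fixes $f$. Let $s\in V$ have a non-zero component $\beta$ in $\mathbb S^*$, and write $\nabla f(s)=(\alpha,\zeta)$. Differentiating the invariance of $f$ gives $\beta(\alpha\cdot w)=0$ for all $w$. So multiplication by $\alpha$ is not invertible on $\mathbb S$. On the other hand it is invertible when $\alpha$ is a product of $m-1$ orthonormal vectors. Its determinant is thus a non-zero form vanishing on the polar image.
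\end{proof}

\begin{rem}
By Proposition \ref{fano}, a smooth variety whose dual has vanishing hessian need not be a scroll. The varieties $Y_m$ are nevertheless covered by lines, as are all examples of dimension at most three by Theorems \ref{surfaces} and \ref{threefolds}. We expect this to hold in every dimension. For $n\geq4$ the restrictions we can prove are those of Theorems \ref{contact} and \ref{adjoint} and of Lemma \ref{veronese}.
\end{rem}

\end{document}
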